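# Ringdown amplitudes of nonspinning eccentric binaries without fits: the test-mass limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** The complex ringdown amplitudes of nonspinning eccentric binaries are derived in closed form in the test-mass limit, with no calibrated coefficient. The result covers plunges from the separatrix at any eccentricity $0\le e\le1$, a two-parameter family of direct captures, both parities and every overtone. It is an expansion in the multipole number $\ell$, at fixed $\ell-m$ and overtone number, with relative error $O(\ell^{-2})$. All these amplitudes are controlled by one complex point of the worldline, whose radius solves a cubic equation. For the quasi-circular plunge, the formula matches published numerical moduli to about 4% for the $\ell=m$ modes checked, including $\ell=2$. At $e=0.869$ it predicts a 25% increase of the dominant amplitude, in line with published results. It also explains why eccentricity barely alters the overtone hierarchy, and shows that the impact parameter alone does not determine the amplitudes away from the separatrix.

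## I. Introduction

The ringdown of a black hole merger is a superposition of quasinormal modes (QNMs). Their frequencies identify the remnant, while their complex amplitudes record how it formed. Spectroscopic analyses of dynamically assembled binaries therefore need the dependence of these amplitudes on eccentricity.

For comparable masses, Carullo [1] fitted five fundamental modes to 237 simulations with mass ratio between 1 and 3, using the variables of Ref. [2]. Rao and Carullo [3] extended this approach to the quadrupolar post-merger waveform. Reference [1] left the test-mass limit to future work. It also noted that "quasi-universality", the approximate dependence on the impact parameter alone, had no derivation.

In the test-mass limit, each amplitude is an overlap of a mode function with the particle source [4]. This integral has been evaluated numerically for radial infalls [5], quasi-circular plunges [6–8] and eccentric inspirals [9], and most recently for generic plunges into Kerr black holes [10]. Other studies fit time-domain waveforms [11–14]. Reference [9] finds that eccentricity raises the dominant amplitude by up to 25%, and Ref. [10] that it leaves the overtone hierarchy almost unchanged.

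Analytical results have mostly concerned the orbit-independent ingredients. Dolan and Ottewill expanded the frequencies, mode functions and excitation factors at large $\ell$ [15, 16], and their ansatz is used below. Oshita [17] used Stokes geometry to locate the excitation region of high overtones. To my knowledge, the orbit-dependent overlap has not been obtained in closed form, even for the quasi-circular Schwarzschild plunge.

Here that overlap is evaluated by steepest descent, including the first correction and a proof that the contour can be deformed as required. The result concerns the test-mass limit, and does not replace the fits of Refs. [1, 3] at comparable masses.

Sections II and III fix the notation and the exact overlap integral. Section IV reduces the integral to a single point. Section V gives the closed-form amplitudes and their consequences, and Sec. VI concludes.

## II. Conventions

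Units are such that $G=c=M=1$, with $M$ the mass of the Schwarzschild black hole. Set $f=1-2/r$, $r_*=r+2\ln(r/2-1)$ and $\partial_*=f\partial_r$.

A particle of mass $\mu\ll1$ follows an equatorial geodesic with specific energy $E$, specific angular momentum $J$ and impact parameter $b=J/E$. With $j=J/r$, and dots denoting derivatives in proper time $\tau$,

$$
\dot t=\frac Ef,\qquad \dot\varphi=\frac J{r^2},\qquad \dot r^2=E^2-f(1+j^2).\tag{1}
$$

The origin $t=\varphi=0$ is placed at the light-ring crossing, $r=3$. This differs from Ref. [1], where the reference is the merger peak. Further abbreviations are

$$
b_c=3\sqrt3,\quad \lambda=\tfrac12(\ell-1)(\ell+2),\quad \Lambda=\lambda+\frac3r,\quad L=\ell+\tfrac12,\quad N=n+\tfrac12 .
$$

The strain at large distance is $h_+-ih_\times=(\mu/r)\sum h_{\ell m}\,{}_{-2}Y_{\ell m}$.

## III. Waveform model

The quantities of interest are the constant complex amplitudes of the co-rotating modes,

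$$
h_{\ell m}\supset\sum_n\mathcal A_{\ell mn}\,e^{-i\omega(t-r_*)},\qquad \omega=\omega_{\ell n},\quad \mathrm{Re}\,\omega>0 .
$$

Counter-rotating modes, tails and the early transient are not treated.

The even and odd master functions obey $(-\partial_t^2+\partial_*^2-V)\Psi=S$, with the Zerilli and Regge–Wheeler potentials respectively. They give $\mu h_{\ell m}=\sqrt{\lambda(\lambda+1)}\,(\Psi^{\rm e}-i\Psi^{\rm o})$ [18]. Only the sector with the parity of $\ell-m$ is excited.

Let $u(r)$ be the mode function, normalised to $e^{i\omega r_*}$ at infinity. Let $B_{\ell n}=A_{\rm out}/(2\omega\,\partial_\omega A_{\rm in})$ be the usual excitation factor, built from the asymptotic amplitudes of the solution ingoing at the horizon. The pole of the Green's function contributes [4]

$$
\Psi\supset-B_{\ell n}\,e^{-i\omega(t-r_*)}\int dt'\,dr_*'\;e^{i\omega t'}\,u\,S .\tag{2}
$$

The point-particle sources are standard [18]. The even one is $S=G\,\delta(r-r_p)+F\,\delta'(r-r_p)$, where $r_p(t)$ is the particle radius and

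$$
F=\frac{8\pi\mu f^3(1+j^2)}{(\lambda+1)\Lambda E}\,Y^*_{\ell m},
$$

$$
G=\frac{8\pi\mu f^2\,Y^*_{\ell m}}{(\lambda+1)\Lambda Er}\Big[\frac{6E^2}{r\Lambda}-\lambda-1+\frac3r-\Big(\lambda+2-\frac5r\Big)j^2-2imj\dot r-\frac\Lambda\lambda(\lambda+1-m^2)j^2\Big].
$$

Its radial integral in Eq. (2) equals $uG/f-\partial_r(uF/f)$. The odd source is

$$
S=\frac{rf}{\lambda}\Big[\frac{\partial_tQ^r}{f}+\partial_r(fQ^t)\Big],\qquad
Q^a=\frac{8\pi\mu J}{(\lambda+1)r^2}\frac{dx^a}{dt}\,\partial_\theta Y^*_{\ell m}\,\delta(r-r_p).
$$

It produces the combination $f^{-1}(E\partial_*+i\omega\dot r)(rue^{i\omega t})$. On the worldline this equals $E^{-1}[\dot r\,d/d\tau+(1+j^2)\partial_*](rue^{i\omega t})$, and the first term is integrated by parts.

Both parities then take the form

$$
\mathcal A_{\ell mn}=\mathcal N_{\ell mn}\int d\tau\;\frac ur\,\mathcal T\,e^{i\omega t-im\varphi},\tag{3}
$$

with

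$$
\mathcal T^{\rm e}=\frac{2\lambda+1-m^2}{\lambda}j^2+\frac1\Lambda\Big[(1+j^2)\,r\partial_*\ln u+\lambda+1+\frac1r+2imj\dot r+\frac{3f(1+j^2)-6E^2}{r\Lambda}\Big],\tag{4}
$$

$$
\mathcal T^{\rm o}=\frac jE\Big[(1+j^2)\,r\partial_*\ln u+1-\frac{1-j^2}{r}+2\dot r^2+imj\dot r\Big].\tag{5}
$$

The constants do not depend on the orbit:

$$
\mathcal N^{\rm e}=8\pi\sqrt{\frac{\lambda}{\lambda+1}}\,B^{\rm e}_{\ell n}\,Y_{\ell m}(\tfrac\pi2,0),\qquad
\mathcal N^{\rm o}=-\frac{8\pi i\,B^{\rm o}_{\ell n}}{\sqrt{\lambda(\lambda+1)}}\,\partial_\theta Y_{\ell m}(\tfrac\pi2,0).
$$

Near the horizon the integrand is $(r-2)^{-4i\omega}$ times an analytic function. As usual [4, 5, 10], the integral is defined there by its finite part, that is, by termwise integration. For $\mathrm{Re}\,\omega>|\mathrm{Im}\,\omega|$ this is the same as ending the contour on a spiral $r-2\propto e^{-(1+i)s}$, $s\to+\infty$, along which every term converges.

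## IV. Complex amplitudes computation

### A. Orbits

Two families are considered.

*Separatrix plunges* have $0\le e\le1$, $p=6+2e$, and

$$
E^2=\frac8{9-e^2},\qquad J^2=\frac{p^2}{(3-e)(1+e)} .\tag{6}
$$

They leave the circular orbit $r_u=p/(1+e)$ in the infinite past. They describe the end of an eccentric inspiral as $\mu\to0$ [19], although at finite $\mu$ the radial phase can also matter [12]. The case $e=0$ is the quasi-circular plunge. The remaining zero of $\dot r^2$ is $r_a=p/(1-e)$.

*Direct captures* arrive from infinity, with $\dot r^2>0$ for all $r>0$, and have $1\le E\le1.1$ and $b\ge1.04$. These numerical bounds are sufficient conditions for Sec. IV D and are not claimed to be sharp. Here $\dot r^2$ has a complex-conjugate pair of zeros and, if $E>1$, one negative zero $r_-$.

In both families the quantity

$$
d=b_cE-J\tag{7}
$$

satisfies $0<d<b_c$.

### B. Mode functions

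From now on $\ell\to\infty$, with the orbit, $n$ and $\ell-m$ fixed. The frequencies satisfy [15]

$$
\varpi\equiv b_c\,\omega=L-iN-\frac{547+60N^2}{432L}+O(L^{-2}).\tag{8}
$$

Following Ref. [15], write $u=e^{i\omega\sigma}v$ with $\partial_*\sigma=k$, where

$$
y=\sqrt{1+6/r},\qquad k=(1-3/r)\,y,\qquad k^2=1-27f/r^2,
$$

$$
\sigma=ry+2\ln\frac{(y+1)(2+y)}{(y-1)(2-y)}-3-4\ln2 .\tag{9}
$$

The constant ensures $\sigma-r_*\to0$ at infinity. In the variable $z=y/\sqrt3$, the Regge–Wheeler equation becomes

$$
\frac1{108z}\Big[\frac{4-27z^2(1-z^2)^2}{z}\,v'\Big]'-i\varpi\Big[(1-z^2)v'+\frac{1-3z^2}{2z}v\Big]+\Big(\varpi^2-L^2-\frac34+3z^2\Big)v=0 .
$$

The Zerilli equation differs by $O(\ell^{-2})$ in the last coefficient, which is beyond the order needed.

Insert Eq. (8) and the expansion

$$
v=v_n\Big\{1-\frac i\varpi\big[R_n(z)-R_n(1/\sqrt3)\big]+O(\ell^{-2})\Big\}.\tag{10}
$$

The terms of order $\varpi$ give

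$$
v_n=\frac{(1+\sqrt3)\,X^n}{\sqrt y\,(\sqrt3+y)},\qquad X=(2+\sqrt3)\,\frac{\sqrt3-y}{\sqrt3+y}.\tag{11}
$$

The terms of order one give

$$
(1-z^2)R_n'=\frac1{27}\Big[\frac5{4z^4}-\frac{2(z-2N)}{z^3(1-z^2)}+\frac{1+2z^2-8Nz+4N^2}{z^2(1-z^2)^2}\Big]-\frac1{16z^2}+\frac{63z^2}{16}-\frac{5N^2}{18}-\frac{211}{54}.
$$

The logarithms cancel on integration, leaving

$$
R_n=-\frac{63z}{16}+\frac{23}{432z}-\frac5{324z^3}+\frac1{(1-z^2)^2}\Big[\frac{z(11-5z^2)}{216}-\frac{2N}{27z^2}-\frac{N^2(8-25z^2+15z^4)}{54z}\Big].\tag{12}
$$

Equation (10) is needed for $\mathrm{Im}\,r<0$, so an admixture of $e^{-i\omega\sigma}$ must be excluded there. The Liouville–Green error bounds [20] establish the expansion of a recessive solution at every point joined to its recessive end by a path on which $\mathrm{Im}(\omega\sigma)$ is monotonic. They require the residual of the equation to be integrable along the path. This holds here, since the residual is $O(r^{-2})$ at infinity and $O(f)$ at the horizon.

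A QNM is recessive at two ends: as $r\to\infty e^{i\pi/4}$, and along the horizon spiral. Following Eq. (9) along the real axis shows that $\sigma$ maps $\mathrm{Im}\,r<0$ onto

$$
\{\mathrm{Im}\,\sigma<-2\pi\}\ \cup\ \{\mathrm{Re}\,\sigma>-3-4\ln2,\ \mathrm{Im}\,\sigma<2\pi\},
$$

slit along $[\sigma(3),\infty)$. The lower edge of the slit is $r>3$, and the half-strip above it leads to the horizon.

Every point of this region is joined to one of the two ends by a path of positive slope, on which $\mathrm{Im}(\omega\sigma)$ increases for large $\ell$. Points slightly to the left of and below $\sigma(3)$ are joined to both ends, which matches the two normalisations. Hence Eq. (10) and its derivative hold uniformly on the contour constructed below, which avoids $r=3$, $0$ and $-6$.

### C. Stationary point

Define the phase $\Phi=t+\sigma-b_c\varphi$ and the bounded constant $\eta=\varpi-m$. The integrand of Eq. (3) becomes $e^{i\omega\Phi}\,e^{i\eta\varphi}\,v\,\mathcal T/r$, and

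$$
W\equiv\dot\Phi=\frac{P+k\dot r}{f},\qquad P=E-\frac{b_cJf}{r^2}=\frac{d+Jk^2}{b_c}.
$$

Equation (1) gives the key identity

$$
(P+k\dot r)(P-k\dot r)=\frac f{r^2}\,(r^2k^2+d^2).\tag{13}
$$

Thus $W>0$ on the real worldline. A complex stationary point must solve

$$
(r-3)^2(r+6)+d^2r=0,\tag{14}
$$

which involves the orbit only through $d$. Set $c_\pm=\big[27\pm\sqrt{729-(9-d^2/3)^3}\big]^{1/3}$. The roots are $r_0=-(c_++c_-)\in(-6,0)$ and

$$
r_s=\frac{c_++c_-}2-\frac{i\sqrt3}2\,(c_+-c_-),\tag{15}
$$

together with its conjugate. At $r_s$ one has $k=-id/r_s$, the sign following by continuity from small $d$. Therefore $W$ vanishes there for exactly one radial velocity,

$$
\dot r_s=-\frac{i\,(r_s^2-Jd)}{b_c\,r_s}\ne0 .\tag{16}
$$

Differentiating $W$ and using Eq. (1) gives, along the whole worldline,

$$
\dot W=-D+KW+\frac{W^2}{ry},\qquad D=\frac{r^2+3r+9}{r^3y},\qquad K=\frac{2b_cJ}{r^3y}-\frac{2\dot r}{r}.\tag{17}
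$$

Since $\mathrm{Re}\,r_s>0$, $D(r_s)\neq0$ and the stationary point is nondegenerate. Two more derivatives give, at that point,

$$
\Delta_1\equiv\frac{\ddot W}{\dot W}=\frac{\dot D}D+K,\qquad
\Delta_2\equiv\frac{\dddot W}{\dot W}=\frac{\ddot D+K\dot D}{D}+K^2+2\dot K-\frac{2D}{ry}.\tag{18}
$$

### D. Integration contour

It remains to prove that this point, and no other, dominates the integral.

Let $\mathcal R$ be the half-plane $\mathrm{Im}\,r<0$ for separatrix plunges. For captures, let it be the double cover of that half-plane branched at the complex zero of $\dot r^2$. In both cases $\mathcal R$ is simply connected and $\Phi$ is holomorphic on it. Its only critical point is the one given by Eqs. (15) and (16). Write $H=\mathrm{Im}\,\Phi$.

The differential $d\Phi=W\,dr/\dot r$ is meromorphic on the compact Riemann surface of $(r,y,\dot r)$. The real worldline is a level line $H=0$ joining two of its poles, the initial point and the horizon.

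By the trajectory structure of meromorphic differentials [21], such a line lies in a strip domain. This means that $\Phi^{-1}$ extends to a maximal strip $0\le H<H_*$, whose horizontal lines join the same two ends. If $H_*$ is finite, the edge $H=H_*$ is a chain of level lines which also joins these ends and contains a zero of $d\Phi$.

*Claim: every line with $0<H\le H_*$ lies in $\mathcal R$.*

This holds for small $H$, because $d\Phi/dr<0$ on the worldline. Near either end, the adjacent real intervals are themselves level lines and cannot be crossed. If the claim failed, there would thus be a first line touching the real $r$ axis, with the strip below it still in $\mathcal R$. There are four possibilities.

**(i) Contact where $d\Phi/dr$ is real.** Such intervals are level lines, reflected at simple turning points, so the touching line would contain one of them entirely. Apart from the worldline, they are:

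- the line from the horizon to $r=0$, where $\Phi-\Phi(0)\propto r^{1/2}$, and back to $r=2$;
- the line over $r_u<r\le r_a$, for separatrix plunges;
- the line over $r\le r_-$, for captures;
- the outgoing branch $\dot r>0$ over $r>0$, for captures.

The first three have poles at both ends and do not join the initial point to the horizon. The last reaches infinity with $\dot r>0$, which is not an end of the strip. All four are excluded.

**(ii) Contact at $r=0$ on the outgoing branch.** By Eq. (13), $\Phi-\Phi(0)$ behaves there as a positive multiple of $r^{5/2}$. The strip would fill a complete sector with $H<H(0)$. The only such sector inside $\mathcal R$ is $-2\pi/5<\arg r<0$. It is bounded by the outgoing branch, which was excluded in (i).

**(iii) Contact where $\dot r$ is imaginary and $W\ne0$.** Here $d\Phi/dr=(k+P/\dot r)/f$ has a nonzero imaginary part. Indeed, it is purely imaginary for $-6\le r<0$, while elsewhere $k$ is real and $P>0$. Level lines therefore cross the axis transversally and cannot touch it from one side.

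**(iv) Contact at the zero of $W$ over $r_0$.** This is excluded by showing that $H(r_0)<0$.

Near the horizon $\Phi\simeq-4\ln(r-2)$, so $H=4\pi$ on $0<r<2$. Continuing below $r=0$ gives $k=i|k|$ and $\dot r=i|\dot r|$. Thus

$$
\frac{dH}{dr}=\frac1f\Big(|k|-\frac P{|\dot r|}\Big),\qquad -6<r<0 .
$$

This is negative at $r=-6$ and positive near $r=0$. The zero of $W$ therefore lies on this branch, and $H(r_0)<H(-6)$.

With $x=-r$, the first term integrates to

$$
\int_0^6\frac{x+3}{x+2}\sqrt{\frac6x-1}\;dx=4\pi,
$$

which cancels $H(0)$. What remains is

$$
H(-6)=\int_0^6\Big(\frac{Ex^3}{x+2}-b_cJ\Big)\frac{dx}{\sqrt{x\,\Pi(x)}},\qquad \Pi=(1-E^2)x^3+2x^2+J^2(x+2).
$$

The bracket is increasing. For $E\le1.1$, $\Pi$ is positive and increasing on $[0,6]$, which also shows that $r_-<-6$. With respect to the weight $dx/\sqrt x$, the mean of $x^2$ is $36/5$. Since $x/(x+2)\le3/4$, the mean of the bracket is at most $27E/5-b_cJ$, which is negative for $b\ge1.04$. Chebyshev's integral inequality then gives $H(-6)<0$, and the claim is proved.

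The line $H=4\pi$ runs along the real axis near the horizon, so $H_*<4\pi$. The edge of the strip must then pass through the only critical point in $\mathcal R$. It does so once, because $\Phi$ is single valued there. In particular $H_*=\mathrm{Im}\,\Phi_s>0$, where a subscript $s$ denotes evaluation at that point.

The contour can now be raised to $H=H_*+\epsilon$, for a small fixed $\epsilon$, apart from a loop around the vertical segment above $\Phi_s$. That loop is the steepest-descent path through the stationary point.

On the horizontal parts, the exponential in the integrand has modulus $e^{-mH/b_c}\,|e^{i\eta(t+\sigma)/b_c}|$. The second factor decays exponentially towards the initial end, uniformly in $\ell$, since $\mathrm{Im}\,\eta\to-N$. The other end is completed by the horizon spiral. Everything outside the loop is therefore exponentially smaller than the loop itself.

## V. Closed-form amplitudes

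### A. Noncircular parameterisation

Besides $E$, $J$ and $r_s$, only the two complex numbers $t_s$ and $\varphi_s$ are needed. They are the values reached by integrating Eq. (1) within $\mathcal R$, starting from $r=3$. For captures they are incomplete elliptic integrals.

On the separatrix they are elementary. With $w=\sqrt{p/r-1+e}$ and $w_h=\sqrt{2+2e}$, Eq. (1) reads

$$
d\varphi=\frac{\sqrt{2p}\;dw}{w^2-2e},\qquad dt=\frac{2p^2w_h\;dw}{(w^2+1-e)^2(w_h^2-w^2)(w^2-2e)}.
$$

Partial fractions give

$$
\varphi_s=\Big[-\sqrt{\frac pe}\;\mathrm{artanh}\frac{\sqrt{2e}}{w}\Big]_{r=3}^{r_s},\tag{19}
$$

$$
t_s=r_u^{3/2}\varphi_s+\Big[4\,\mathrm{artanh}\frac w{w_h}-\frac{2w_h\,wr}{1-e^2}-\frac{4\sqrt2\,(11-3e^2)}{(1-e^2)^{3/2}}\arctan\frac w{\sqrt{1-e}}\Big]_{r=3}^{r_s}.\tag{20}
$$

The cases $e=0$ and $e=1$ are understood as limits.

### B. Construction

Let

$$
g=e^{i\eta\varphi}\,v_n\,\mathcal T/r,
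$$

where $\mathcal T$ is Eq. (4) or (5) with $\partial_*\ln u$ replaced by $i\omega k+\partial_*\ln v_n$. By Eq. (10), this replacement causes a relative error of at most $O(\ell^{-2})$.

As $\ell\to\infty$, $\mathcal T^{\rm e}\to1$. By Eq. (16), $\mathcal T^{\rm o}_s/\ell\to j_s$. After dividing by $\ell$ in the odd case, $g$ is thus analytic and uniformly bounded near the stationary point, with a nonzero limit there.

Laplace's method [20] now applies to the loop, with $\ddot\Phi_s=-D_s$. Including its first correction and that of Eq. (10) gives the main result. **For every orbit of Sec. IV A, and every fixed $n\ge0$ and $\ell-m\ge0$,**

$$
\boxed{\;\mathcal A_{\ell mn}=\mathcal N_{\ell mn}\sqrt{\frac{2\pi}{i\omega D_s}}\;\frac{v_n(r_s)\,\mathcal T_s}{r_s}\;e^{i\omega(t_s+\sigma_s)-im\varphi_s}\Big[1+\frac C\omega+O(\ell^{-2})\Big],\;}\tag{21}
$$

where

$$
C=-\frac i{b_c}\big[R_n(z_s)-R_n(1/\sqrt3)\big]-\frac i{2D_s}\Big[\frac{\ddot g}g-\Delta_1\frac{\dot g}g+\frac5{12}\Delta_1^2-\frac14\Delta_2\Big]_s .\tag{22}
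$$

The derivatives follow from Eq. (1), so $C$ is a rational function of $y_s$, $E$, $J$, $\omega$ and the mode numbers. The square root in Eq. (21) points along the contour in the $\tau$ plane, and varies continuously along the separatrix.

The analogue of the factorised corrections of Ref. [1] is the ratio to the quasi-circular ("qc") value,

$$
\hat{\mathcal A}_{\ell mn}=\mathcal A_{\ell mn}/\mathcal A^{\rm qc}_{\ell mn}.
$$

The excitation factor cancels from it, so its only external input is the QNM frequency.

### C. Results

The numbers below are hand evaluations of the closed forms, with frequencies and excitation factors from Table I of Ref. [7]. No simulation or numerical integration was performed. Table I lists the stationary-point data and the exponent

$$
\Gamma=\mathrm{Im}\,\Phi_s/b_c .
$$

By Eq. (21), the overlap integral decays as $e^{-\Gamma\ell}$ times a power of $\ell$.

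**Table I.** Stationary point for three separatrix plunges.

| $e$ | $d$ | $r_s$ | $\varphi_s$ | $t_s+\sigma_s$ | $\Gamma$ |
|---|---|---|---|---|---|
| 0 | 1.435 | $2.923-0.832i$ | $0.205+0.905i$ | $8.347+5.995i$ | 0.249 |
| 0.869 | 1.241 | $2.943-0.719i$ | $0.301+0.960i$ | $8.961+6.108i$ | 0.215 |
| 1 | 1.196 | $2.947-0.693i$ | $0.326+0.975i$ | $9.113+6.138i$ | 0.207 |

*Accuracy at low multipoles.* The derivation does not bound the error at a given $\ell$, so this is assessed against published values. Table II of Ref. [7] lists numerical coefficients $\mathcal C$ for the quasi-circular plunge. Read with unit particle mass and with their time offset $t_0=0$, these correspond to

$$
|\mathcal A|=2\sqrt{2\pi\lambda(\lambda+1)}\;|\mathcal C|\,e^{104.743\,|\mathrm{Im}\,\omega|},
$$

where the last factor moves the time origin to the light ring.

**Table II.** Modulus of Eq. (21) divided by the value from Ref. [7], for $e=0$ and $n=0$.

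| $\ell$ | 2 | 3 | 4 | 6 | 10 |
|---|---|---|---|---|---|
| $m=\ell$, without $C$ | 1.20 | 1.14 | 1.11 | 1.09 | 1.06 |
| $m=\ell$, with $C$ | 0.98 | 0.96 | 0.97 | 0.98 | 0.99 |
| $m=\ell-1$, without $C$ | 1.14 | 1.02 | 0.99 | 0.97 | 0.96 |
| $m=\ell-1$, with $C$ | 1.13 | 1.06 | 1.05 | 1.03 | 1.02 |

In the second row the phases differ by about 0.5, 0.13, 0.06, 0.02 and 0.01 rad, after allowing for the opposite overall sign of the even source in Ref. [7]. At $\ell=2$ the term $C/\omega$ is not small, and the close agreement in modulus is partly fortuitous.

*Eccentric corrections.* For the dominant mode, $C$ depends only weakly on the orbit: $b_cC=-0.59+1.38i$ at $e=0$, and $-0.57+1.40i$ at $e=0.869$. The ratio is therefore much more stable than the amplitude itself. At $e=0.869$,

$$
|\hat{\mathcal A}_{220}|=1.227\ \text{ without }C,\qquad |\hat{\mathcal A}_{220}|=1.245\ \text{ with }C .
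$$

This is the separatrix eccentricity of the most eccentric inspiral in Ref. [9], which uses the same time reference and reports increases of up to 25%.

For the other modes fitted in Ref. [1], the predictions at this eccentricity, without $C$, are:

| $(\ell,m,n)$ | $(2,1,0)$ | $(3,3,0)$ | $(3,2,0)$ | $(4,4,0)$ |
|---|---|---|---|---|
| $\lvert\hat{\mathcal A}\rvert$ | 1.20 | 1.26 | 1.24 | 1.29 |

*Mode hierarchy.* Let $\delta$ denote the difference from the quasi-circular value. Inserting Eq. (8) in Eq. (21) gives

$$
\hat{\mathcal A}_{\ell mn}=\kappa^{\rm e/o}\,\alpha^\ell\,\beta^{\ell-m}\,\zeta^n\,\big[1+O(\ell^{-1})\big],\tag{23}
$$

$$
\alpha=e^{i\delta\Phi_s/b_c},\qquad\beta=e^{i\delta\varphi_s},\qquad\zeta=\frac{X_s}{X_s^{\rm qc}}\;e^{\delta(t_s+\sigma_s)/b_c}.
$$

Here $\kappa^{\rm e}$ is independent of the mode numbers, and $\kappa^{\rm o}=\kappa^{\rm e}j_s/j_s^{\rm qc}$. Four functions of the orbit thus generate all the corrections at leading order.

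At $e=1$ one finds $|\alpha|=1.04$, $|\beta|=0.93$ and $\zeta=0.96\,e^{0.01i}$. Eccentricity therefore favours higher multipoles and $m=\ell$, while changing the ratio of consecutive overtones by only 4%.

The last property results from a cancellation. The stationary point moves towards the light ring, which multiplies $|X_s|$ by 0.83. It is also reached later, which contributes a factor 1.16. This accounts, at large $\ell$ and zero spin, for the insensitivity of the overtones observed in Ref. [10].

*Quasi-universality.* On the separatrix, $b=p^{3/2}/(4\sqrt{1+e})$ increases with $e$. Every amplitude is then a function of $b$ alone, consistent with the use of this variable in Ref. [11].

Equation (21) decides whether this persists off the separatrix. Since $d\Phi/dr$ vanishes at $r_s$, only the explicit dependence on the orbit contributes to the derivatives of $\Gamma$:

$$
\frac{\partial\Gamma}{\partial\ln E}\Big|_b=-\frac1{b_c}\,\mathrm{Im}\!\int_3^{r_s}\frac{P\,dr}{\dot r^3},\qquad
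\frac{\partial\Gamma}{\partial\ln b}\Big|_E=-\mathrm{Im}\,\varphi_s+\frac1{b_c}\,\mathrm{Im}\!\int_3^{r_s}\frac{Pj^2\,dr}{\dot r^3}.\tag{24}
$$

The two families meet at $(E,J)=(1,4)$, where $\dot r=-\sqrt{2/r}\,(4/r-1)$. The integrands are then rational in $\sqrt r$, and the two derivatives equal $-0.21$ and $-0.34$.

By continuity, the first is nonzero for nearby captures. Two such captures with equal $b$ and different $E$ have an amplitude ratio that is exponential in $\ell$. Exact universality in $b$ therefore fails already for a test mass. The quantity that does depend on a single variable is the excitation radius $r_s$, and that variable is $d=E(b_c-b)$.

## VI. Conclusions

Equation (21) expresses the ringdown amplitudes of nonspinning eccentric binaries, in the test-mass limit, through one complex point of the plunge. It contains no fitted coefficient, is elementary along the separatrix, and includes overtones and direct captures. It yields the decay rate with $\ell$ and the factorised hierarchy of Eq. (23), and it shows where universality in the impact parameter fails.

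The error estimate is asymptotic in $\ell$ and is not uniform in $n$ or $\ell-m$. Accuracy at low multipoles rests on the comparisons of Sec. V C, which cover only fundamental modes of separatrix plunges. Finite-mass-ratio corrections are not included.

Two extensions are natural. The first is to impose these expressions as the test-mass boundary of comparable-mass fits [1, 3], after converting the time reference, with Eq. (23) as an ansatz shared by all modes. The second is to carry the contour analysis over to spinning black holes.
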